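\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Direct proofs of Chen's geometric inequalities]{Direct proofs of Chen's geometric inequalities related to fractional integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give short proofs of T.~Chen's bilinear and determinant inequalities, both for general measures and with sharp constants on $\R^n$. The general inequalities are obtained without interpolation or sublevel set estimates, and the sharp ones without competing symmetries. The same arguments give the best bilinear constant for every pair of exponents, and the best constant for the determinant inequality on hyperbolic space.
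\end{abstract}

\maketitle

\section{Introduction}

The reversed Hardy--Littlewood--Sobolev inequality (see \cite{Gressman,DZ}) states that, for $0<p,q<1$ and nonnegative functions $f,g$ on $\R^n$,
\[
\|f\|_p\|g\|_q\le C\iint f(x)g(y)\,|x-y|^{\frac np+\frac nq-2n}\,dx\,dy .
\]
Chen \cite{Chen} proved a limiting form of it, valid for all $0<p,q<\infty$,
\begin{equation}\label{bil}
\|f\|_p\|g\|_q\le C\esssup_{x,y} f(x)g(y)\,|x-y|^{\frac np+\frac nq},
\end{equation}
together with a multilinear analogue in which the distance becomes the volume of a simplex. Theorems 2.1 and 3.1 of \cite{Chen} characterise the measures for which these inequalities hold. Theorems 4.1 and 4.6 there give the best constants on $\R^n$ when the exponents are equal. We reprove all four theorems in full, guided by three questions.

\medskip
\noindent{\bf Question 1.} Can the bilinear inequality be proved in one step?

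In \cite{Chen} two weak-type estimates are proved, each by freezing one variable where its function is nearly maximal, and are then interpolated. We keep the idea of freezing a variable. If the functions are normalised first and the right variable is frozen, a single integration finishes the proof.

\medskip
\noindent{\bf Question 2.} Does the multilinear inequality need Gressman's estimates?

Both proofs in \cite{Chen} rest on the sublevel set estimate of \cite{Gressman}, which is proved by induction and bootstrapping. But a lower bound for a supremum requires only one large simplex. We find one by choosing its vertices greedily.

\medskip
\noindent{\bf Question 3.} Can the best constants be found without competing symmetries?

Following \cite{CL,Vald}, Chen alternates rearrangements with rotations of a sphere or hemisphere, shows that the iterates converge in $L^p$, and passes to a weak$^*$ limit. We avoid all of this, and it is the main simplification. In logarithmic radial variables, the sharp form of \eqref{bil} is the Pr\'ekopa--Leindler inequality on the line. The sharp determinant inequality for \emph{functions} on $\R^n$ is an inequality for \emph{sets} in $\R^{n+1}$, in which the optimiser becomes the unit ball. The inequality for sets is known \cite{Chen2}, and we include a short proof.

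\medskip
Sections 2, 3 and 4 answer these questions in turn and can be read independently. Beyond basic measure theory and linear algebra, we use only the Brunn--Minkowski inequality, the one-dimensional Pr\'ekopa--Leindler inequality and Blaschke's selection theorem, all stated in Section 4. The product-form inequalities of \cite{Chen} are not treated here.

All functions are nonnegative and measurable. We write $|E|$ for Lebesgue measure, $v_n$ for the volume of the unit ball of $\R^n$, and $|\Sph^{n-1}|=nv_n$. In each proof $A$ denotes the essential supremum in the inequality being proved, and we may assume $A<\infty$.

One observation disposes of null sets. For a $\sigma$-finite Borel measure $\mu$ on a Euclidean space, let $\widetilde E$ be the support of $\mu|_E$. This closed set contains almost all of $E$ and is bounded if $E$ is. If $\Phi$ is continuous, then
\begin{equation}\label{null}
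\Phi\le D\ \text{ a.e.\ on }\prod_jE_j
\quad\Longrightarrow\quad
\Phi\le D\ \text{ everywhere on }\prod_j\widetilde E_j .
\end{equation}
Indeed, every neighbourhood of a point of $\prod\widetilde E_j$ meets $\prod E_j$ in positive measure.

\section{The bilinear inequality}

Let $\mu$ be a $\sigma$-finite Borel measure on a metric space $(M,d)$. We compare two conditions, in which the constants are finite.

\medskip
(i) $\mu(B(x,r))\le C_\alpha r^\alpha$ for all $x\in M$ and $r>0$.

\smallskip
(ii) $\|f\|_p\|g\|_q\le C\esssup_{s,t}f(s)g(t)d(s,t)^\gamma$ for all $f\in L^p(\mu)$, $g\in L^q(\mu)$.

\begin{theorem}[{\cite[Theorem 2.1]{Chen}}]
Let $\alpha,p,q\in(0,\infty)$ and $\gamma=\alpha(\frac1p+\frac1q)$. Then {\rm(i)} and {\rm(ii)} are equivalent.
\end{theorem}

\begin{proof}
Assume (i) and put $m=\alpha/\gamma$, so that $m/p+m/q=1$. By truncation, homogeneity and symmetry we may suppose that
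\[
\|f\|_p=\|g\|_q=1,\qquad \|f\|_\infty^p\le\|g\|_\infty^q=T<\infty .
\]
By Fubini's theorem, for almost every $t$ we have $f(s)^mg(t)^md(s,t)^\alpha\le A^m$ for almost every $s$. Fix such a $t$ with $g(t)>0$. Up to a null set, $\{f^p>u\}$ lies in the ball $\{s:d(s,t)^\alpha\le A^mg(t)^{-m}u^{-m/p}\}$. Hence
\[
1=\int_0^T\mu(\{f^p>u\})\,du
\le\frac{C_\alpha A^m}{g(t)^m}\int_0^Tu^{-m/p}\,du
=\frac qm\,C_\alpha A^m\,\frac{\|g\|_\infty^m}{g(t)^m}.
\]
Letting $g(t)\to\|g\|_\infty$ gives (ii) with $C^m=C_\alpha\max(p,q)/m$.

Conversely, let $E\subset B(x,r)$ have finite measure. Taking $f=g=\chi_E$ in (ii) gives $\mu(E)^{\gamma/\alpha}\le C(2r)^\gamma$, and (i) follows by $\sigma$-finiteness.
\end{proof}

\section{The multilinear inequality}

We use the terminology of \cite{Gressman}. Let $H$ be a finite-dimensional real Hilbert space and let $1\le k\le\dim H$. Put
\[
\det(y_1,\dots,y_{k+1})=|(y_1-y_{k+1})\wedge\dots\wedge(y_k-y_{k+1})| .
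\]
This is $k!$ times the volume of the simplex with vertices $y_j$, so it is symmetric in the $y_j$. An \emph{ellipsoid} is a set $B=\{x:\sum_i\langle x-x_0,\omega_i\rangle^2/l_i^2\le1\}$, where $(\omega_i)$ is an orthonormal basis and $l_i\in[0,\infty]$. Its \emph{$k$-content} $|B|_k$ is the product of the $k$ largest $l_i$, with $0\cdot\infty=0$. For a $\sigma$-finite Borel measure $\mu$ on $H$ the two conditions are now the following.

\medskip
(i) $\mu(B)\le C_\alpha|B|_k^\alpha$ for every ellipsoid $B$.

\smallskip
(ii) For all $f_j\in L^{p_j}(\mu)$,
\[
\prod_{j=1}^{k+1}\|f_j\|_{p_j}\le C\esssup_{y_1,\dots,y_{k+1}}\ \prod_{j=1}^{k+1}f_j(y_j)\,\det(y_1,\dots,y_{k+1})^\gamma .
\]

\begin{theorem}[{\cite[Theorem 3.1]{Chen}}]\label{multi}
Let $\alpha,p_1,\dots,p_{k+1}\in(0,\infty)$ and $\gamma=\alpha\sum_j1/p_j$.

{\rm(a)} If $1/p_j<\gamma/(k\alpha)$ for every $j$, then {\rm(i)} implies {\rm(ii)}, with $C$ depending only on $C_\alpha$, $\alpha$, $k$ and the $p_j$.

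{\rm(b)} Condition {\rm(ii)} implies {\rm(i)}.
\end{theorem}

The geometry is contained in the next lemma. Up to the constant it follows from Gressman's sublevel set estimate. We prove it directly, using Kolmogorov widths and the dimension count familiar from the Courant--Fischer theorem.

\begin{lemma}\label{greedy}
Assume {\rm(i)} and put $c=C_\alpha k^{k\alpha/2}$. Let $z\in H$, and let $E_1,\dots,E_k$ be nonempty compact sets such that $\det(y_1,\dots,y_k,z)\le D$ whenever $y_j\in E_j$. Then
\[
\mu(E_1)\cdots\mu(E_k)\le c^kD^{k\alpha}.
\]
\end{lemma}

\begin{proof}
Since (i) is translation invariant, we may take $z=0$. For a nonempty compact set $E$ and $1\le i\le k$, define
\[
w_i(E)=\inf_{\dim V<i}\ \max_{x\in E}\ \dist(x,V),
\]
where $V$ runs over linear subspaces. We claim that
\begin{equation}\label{width}
\mu(E)\le c\,\bigl(w_1(E)\cdots w_k(E)\bigr)^\alpha .
\end{equation}
Given $a_i>w_i(E)$, choose $V_i$ with $\dim V_i<i$ and $\dist(\cdot,V_i)\le a_i$ on $E$. Then $E$ lies in the ellipsoid
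\[
B=\Bigl\{x:\sum_{i=1}^ka_i^{-2}\dist(x,V_i)^2\le k\Bigr\},
\]
which is bounded because $V_1=\{0\}$. Let $l_1\ge l_2\ge\cdots$ be its semi-axes. The span of the first $i$ axes contains a vector of length $l_i$ orthogonal to $V_i$. This vector belongs to $B$, so $l_i\le\sqrt k\,a_i$. Now (i) gives \eqref{width} as $a_i\downarrow w_i(E)$.

Next choose $y_1,\dots,y_k$ in turn, taking $y_i\in E_i$ as far as possible from the span of its predecessors. The $i$-th distance is at least $w_i(E_i)$, and the product of the distances is $\det(y_1,\dots,y_k,0)$. Thus $\prod_iw_i(E_i)\le D$. The same holds after any cyclic shift of the sets. Multiplying these $k$ inequalities gives $\prod_j\prod_iw_i(E_j)\le D^k$, and \eqref{width} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
(a) Put $m=k\alpha/\gamma$ and $\theta_j=m/p_j$, so that $0<\theta_j<1$ and $\sum_j\theta_j=k$. We may suppose that each $f_j$ is bounded, has bounded support and satisfies $\|f_j\|_{p_j}=1$. Relabel so that $T=\max_j\|f_j\|_\infty^{p_j}$ is attained at $j=k+1$.

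We choose levels $u_j\in(0,T)$ and put $E_j=\{f_j^{p_j}>u_j\}$. The level $u_{k+1}$ is arbitrary. For $j\le k$, the functions $\mu(\{f_j^{p_j}>u\})$ and $(1-\theta_j)T^{\theta_j-1}u^{-\theta_j}$ both have integral $1$ over $0<u<T$, so we can arrange that
\[
u_j^{\theta_j}\mu(E_j)\ge(1-\theta_j)T^{\theta_j-1}.
\]
All $k+1$ sets have positive measure, and $\det^{k\alpha}\le A^m\prod_{j=1}^{k+1}u_j^{-\theta_j}$ almost everywhere on their product. By \eqref{null}, Lemma \ref{greedy} applies to $\widetilde E_1,\dots,\widetilde E_k$ and any $z\in\widetilde E_{k+1}$. It gives
\[
c^kA^m\ge u_{k+1}^{\theta_{k+1}}\prod_{j=1}^ku_j^{\theta_j}\mu(E_j)
\ge\Bigl(\frac{u_{k+1}}T\Bigr)^{\theta_{k+1}}\prod_{j=1}^k(1-\theta_j).
\]
Letting $u_{k+1}\uparrow T$ proves (ii) with $C^m=c^k\prod_{j=1}^{k+1}(1-\theta_j)^{-1}$.

(b) As in \cite{Chen}, we test on characteristic functions. Let $E$ be a bounded subset of an ellipsoid $B$, with $\mu(E)<\infty$. For large $R$, the set $E-x_0$ lies in the image of the unit ball under the linear map $L\omega_i=2\min(l_i,R)\,\omega_i$. The map $\Lambda^kL$ is diagonal with entries at most $2^k|B|_k$, so $\det\le4^k|B|_k$ on $E^{k+1}$. Taking $f_j=\chi_E$ gives $\mu(E)^{\gamma/\alpha}\le C(4^k|B|_k)^\gamma$. Now let $E$ increase to $B$.
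\end{proof}

\begin{remark}
If $\mu(B(0,r))$ is comparable to $r^{k\alpha}$ for all $r>0$, Chen's examples show that the exponents cannot be improved. Characteristic functions of balls force $\gamma=\alpha\sum_j1/p_j$. Next let $f_1$ be a truncation of $(1+|y|)^{-\gamma}$, and let the other functions be $\chi_{B(0,1)}$. The supremum in (ii) is at most $2^{(k-1)\gamma}$, so $(1+|y|)^{-\gamma}\in L^{p_1}(\mu)$, which forces $\gamma p_1>k\alpha$. With $k=1$ and $\alpha=n$, this example also shows that \eqref{bil} fails for $q=\infty$.
\end{remark}

\section{Sharp forms of the inequalities}

\subsection{Best constant in the bilinear inequality}

We use two classical inequalities; see \cite{Gardner}.

\smallskip
\noindent\emph{Brunn--Minkowski.} For nonempty closed sets $E,E'\subset\R^n$,
\[
|E-E'|^{1/n}\ge|E|^{1/n}+|E'|^{1/n},\qquad\text{where } E-E'=\{x-y:x\in E,\ y\in E'\}.
\]

\noindent\emph{Pr\'ekopa--Leindler.} Let $\lambda,\kappa>0$ with $\lambda+\kappa=1$. If $F,G,W:\R\to[0,\infty)$ are integrable and $F(a)^\lambda G(b)^\kappa\le W(\lambda a+\kappa b)$ for all $a,b$, then $(\int F)^\lambda(\int G)^\kappa\le\int W$.

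\begin{theorem}\label{sharpbil}
Let $0<p,q<\infty$, $\lambda=\frac q{p+q}$ and $\kappa=\frac p{p+q}$. The best constant in \eqref{bil}, for $f\in L^p(\R^n)$ and $g\in L^q(\R^n)$, is
\[
C=\Bigl(|\Sph^{n-1}|\,\lambda^\lambda\kappa^\kappa\,\frac{\Gamma(n\lambda)\Gamma(n\kappa)}{\Gamma(n)}\Bigr)^{\frac1p+\frac1q}.
\]
It is attained by $f(x)=(1+|x|^{1/\lambda})^{-n/p}$ and $g(y)=(1+|y|^{1/\kappa})^{-n/q}$.
\end{theorem}

For $p=q$ both functions equal $(1+|x|^2)^{-n/p}$, and the duplication formula gives $C=2^{-2n/p}|\Sph^n|^{2/p}$. This is \cite[Theorem 4.1]{Chen}. We have not found the case $p\ne q$ in the literature.

The first step below is a short form of the rearrangement argument in \cite[Lemma 4.2]{Chen}. The second adapts the exponential substitution of Borell, Ball and Uhrin, which is used for unconditional Blaschke--Santal\'o inequalities; see \cite[Section 2]{FM}.

\begin{proof}
Put $m=(\frac1p+\frac1q)^{-1}=\lambda p=\kappa q$. For $r>0$ let
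\[
f^*(r)=\inf\{u\ge0:|\{f>u\}|\le v_nr^n\},
\]
so that $f^*(|x|)$ is equimeasurable with $f$. Define $g^*$ likewise. If $0<u<f^*(r)$ and $0<u'<g^*(s)$, the sets $E=\{f>u\}$ and $E'=\{g>u'\}$ have measures greater than $v_nr^n$ and $v_ns^n$. By \eqref{null}, $\widetilde E-\widetilde{E'}$ lies in a closed ball of radius $(A/(uu'))^{m/n}$. By Brunn--Minkowski this radius is at least $r+s$. Therefore
\begin{equation}\label{radial}
\bigl(f^*(r)g^*(s)\bigr)^m(r+s)^n\le A^m\qquad(r,s>0).
\end{equation}

Now substitute $r=e^{\lambda a}$ and $s=e^{-\kappa b}$, and put
\[
F(a)=r^nf^*(r)^p,\qquad G(b)=s^ng^*(s)^q,\qquad W(t)=\frac{e^{n\lambda t}}{(1+e^t)^n}.
\]
In polar coordinates, $\|f\|_p^p=|\Sph^{n-1}|\,\lambda\int F$ and $\|g\|_q^q=|\Sph^{n-1}|\,\kappa\int G$. Since $r/s=e^{\lambda a+\kappa b}$, inequality \eqref{radial} reads
\[
F(a)^\lambda G(b)^\kappa\le A^m\Bigl(\frac{r^\lambda s^\kappa}{r+s}\Bigr)^n=A^m\,W(\lambda a+\kappa b).
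\]
So Pr\'ekopa--Leindler gives
\begin{equation}\label{final}
(\|f\|_p\|g\|_q)^m\le A^m\,|\Sph^{n-1}|\,\lambda^\lambda\kappa^\kappa\int_\R W,
\end{equation}
and $\int W$ is the beta integral $\Gamma(n\lambda)\Gamma(n\kappa)/\Gamma(n)$.

For the stated functions $F=G=W$. Moreover $A\le1$, by H\"older's inequality
\[
|x|+|y|\le(|x|^{1/\lambda}+1)^\lambda(1+|y|^{1/\kappa})^\kappa .
\]
Hence equality holds in \eqref{final}.
\end{proof}

\subsection{Best constant in the multilinear inequality}

\begin{theorem}[{\cite[Theorem 4.6]{Chen}}]\label{sharpmulti}
For $0<p<\infty$ and $f_1,\dots,f_{n+1}\in L^p(\R^n)$,
\[
\prod_{j=1}^{n+1}\|f_j\|_p\le\Bigl(\frac{|\Sph^n|}2\Bigr)^{\frac{n+1}p}
\esssup_{y_1,\dots,y_{n+1}}\ \prod_{j=1}^{n+1}f_j(y_j)\,\det(y_1,\dots,y_{n+1})^{\frac{n+1}p}.
\]
Equality holds when each $f_j$ is a multiple of $(1+|y|^2)^{-\frac{n+1}{2p}}$.
\end{theorem}

Put $d=n+1$, and write $[x_1,\dots,x_d]$ for the ordinary determinant of $d$ vectors in $\R^d$. We shall deduce the theorem from the following inequality for sets. It is due to Chen \cite{Chen2} and is closely related to a theorem of Macbeath \cite{Macbeath}. Galicer, Merzbacher and Pinasco \cite[Lemma 3.4]{GMP} derive it from Petty's projection inequality and find the cases of equality for convex bodies. The proof below is the classical variational use of Steiner symmetrisation; a version for sets of matrices appears in \cite[Sections 3.1--3.2]{GMP}.

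We need Blaschke's selection theorem \cite[Section 1.8]{Schneider}: the nonempty compact convex subsets of a closed ball form a compact space in the Hausdorff metric. On this space $|K|$ and $\int_K|x|^2dx$ are continuous, since convergence of the sets implies almost everywhere convergence of their characteristic functions.

\begin{lemma}\label{sets}
Let $K_1,\dots,K_d\subset\R^d$ have positive measure, and suppose that $|[x_1,\dots,x_d]|\le A$ almost everywhere on $\prod_jK_j$. Then $\prod_j(|K_j|/v_d)^{1/d}\le A$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the sets lie in a closed ball centred at $0$. Replace $K_j$ by the convex hull of $\widetilde K_j$. This does not decrease its volume, and by \eqref{null} and multilinearity the determinant bound now holds everywhere. Among all $d$-tuples of compact convex subsets of the ball with these volumes and this bound, choose one minimising $\sum_j\int_{K_j}|x|^2dx$.

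Take any hyperplane through $0$, and orthonormal coordinates $x=(z,t)\in\R^{d-1}\times\R$ in which it is $\{t=0\}$. The Steiner symmetral
\[
K_j'=\bigl\{\bigl(z,\tfrac{s-t}2\bigr):(z,s),(z,t)\in K_j\bigr\}
\]
is obtained by centring each vertical chord of $K_j$. It is compact and convex, lies in the same ball, and has the same volume. A determinant is linear in its last row. Hence each determinant formed from $K_1',\dots,K_d'$ is half the difference of two determinants formed from $K_1,\dots,K_d$, and the bound $A$ persists.

Centring a chord of length $\ell$ whose midpoint has height $\tau$ lowers the integral of $|x|^2$ along it by $\ell\tau^2$. By minimality, almost every chord was already centred. Thus the convex bodies $K_j$ and $K_j'$ agree up to a null set, and so are equal. Being symmetric in every hyperplane through $0$, each $K_j$ is a centred ball, of radius $r_j=(|K_j|/v_d)^{1/d}$. Orthogonal vectors of lengths $r_j$ show that $r_1\cdots r_d\le A$.
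\end{proof}

Functions on $\R^n$ are related to star-shaped sets in $\R^{n+1}$ by central projection. This connection is known in the theory of $k$-plane transforms; see Rubin \cite{Rubin}. Here it turns Lemma \ref{sets} into the theorem at once.

\begin{proof}[Proof of Theorem \ref{sharpmulti}]
Replacing $f_j$ by $f_j^{p/d}$, we may assume $p=d$. We may also assume that no $\|f_j\|_d$ is zero. Define
\[
K_j=\{t(y,1):y\in\R^n,\ 0<|t|<f_j(y)\}\subset\R^d .
\]
For $t\ne0$ the map $(y,t)\mapsto t(y,1)$ is a diffeomorphism with absolute Jacobian $|t|^n$. Therefore
\[
\frac{|K_j|}{v_d}=\frac2{d\,v_d}\int_{\R^n}f_j^d=\frac2{|\Sph^n|}\,\|f_j\|_d^d .
\]
For almost every choice of points $x_j=t_j(y_j,1)\in K_j$,
\[
|[x_1,\dots,x_d]|=|t_1\cdots t_d|\,\det(y_1,\dots,y_d)\le A .
\]
Lemma \ref{sets} now gives $\prod_j\|f_j\|_d\le\frac12|\Sph^n|A$.

If $f_j(y)=|(y,1)|^{-1}$ for all $j$, then $K_j$ is the unit ball up to a null set, so $\prod_j\|f_j\|_d=\frac12|\Sph^n|$. Also $A\le1$ by Hadamard's inequality. Hence equality holds.
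\end{proof}

The hyperplane $\{(y,1)\}$ can be replaced by other hypersurfaces. As in \cite{Chen}, let $\mathbb H^n=\{(z,t)\in\R^n\times\R:t^2-|z|^2=1\}$, with both sheets and the invariant measure $dz/|t|$. The following corollary recovers \cite[Theorems 4.10 and 4.11]{Chen}. It also answers the question about $\mathbb H^n$ with which that paper ends.

\begin{corollary}
Let $\Sigma$ be $\Sph^n$ or $\mathbb H^n$, let $0<p<\infty$, and let $F_1,\dots,F_d\in L^p(\Sigma)$ be nonzero. Then
\[
\prod_{j=1}^d\|F_j\|_p\le|\Sph^n|^{d/p}\esssup_{\xi_1,\dots,\xi_d\in\Sigma}\ \prod_{j=1}^dF_j(\xi_j)\,|[\xi_1,\dots,\xi_d]|^{d/p}.
\]
The constant is best possible in both cases. It is attained by constant functions on $\Sph^n$, and is not attained on $\mathbb H^n$.
\end{corollary}

\begin{proof}
Again take $p=d$, and let $K_j=\{\rho\xi:\xi\in\Sigma,\ 0<\rho<F_j(\xi)\}$. In both cases Lebesgue measure is $\rho^n\,d\rho\,d\xi$, so $|K_j|/v_d=\|F_j\|_d^d/|\Sph^n|$. Lemma \ref{sets} gives the inequality. On $\Sph^n$, constant functions correspond to balls and give equality.

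On $\mathbb H^n$, choose the $F_j$ so that each $K_j$ is the part of the ellipsoid $\{\varepsilon^{-2}|z|^2+t^2<1\}$ inside the cone $\{|z|<|t|\}$. Then $A\le\varepsilon^n$, while $|K_j|/(\varepsilon^nv_d)\to1$ as $\varepsilon\to0$. So the constant is sharp. Finally, for any nonzero $F_1$, the convex hull of $\widetilde K_1\cup(-\widetilde K_1)$ contains a neighbourhood of $0$. Since $K_1$ lies in the cone, this hull has larger volume than $K_1$. Using it in place of $K_1$ preserves the determinant bound, so Lemma \ref{sets} gives strict inequality.
\end{proof}

\end{document}
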